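# Resonance widths for MIT bags with a wall of general shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the optimal exponential law for the widths of the Dirac resonances produced by a wall of large mass around a cavity. The law holds at every eigenvalue of the cavity, for every smooth wall and in any dimension $n\ge2$. We also give a formula for the prefactor.

## 1. Introduction

A Dirac particle can be held in a cavity by giving it a large mass $M$ in a surrounding wall. For $M=\infty$ the wall is impenetrable, and one obtains the MIT bag of hadron physics [CJ], whose planar version [BM] is used for graphene dots. For finite $M$ the particle eventually tunnels out. The eigenvalues of the bag then become resonances, and their widths, that is, the moduli of their imaginary parts, give the rates of escape. Our purpose is to determine these widths as $M\to\infty$.

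When the wall fills the whole complement of the cavity, the infinite mass limit is well understood (see, e.g., [SV, ALMR]). Walls of finite thickness were treated recently by Dumant [Du], in dimension three. He proves that resonances converge to the eigenvalues of the bag, and that their widths are exponentially small ([Du], Theorems 3.9 and 4.4). Exner [Ex] has obtained a golden rule for weakly penetrable $\delta$-shells. He has also computed the width for a wall of thickness $\ell$ between two concentric spheres, in the lowest angular channel, and found it to be of order $e^{-2\ell M}$ ([Ex], Section 7.3; see also Conjecture 7.2 there). Outside this separable case, we know of no quantitative lower bound.

Optimal lower bounds in related multidimensional problems usually require special states. For shape resonances, [HS, FLM] concern the bottom of a non-degenerate well, and [DM] imposes a condition on the resonant state. For Helmholtz resonators, [MN, DGM1] concern the ground state, and [DGM2] treats excited states under a non-vanishing condition near the neck. The bounds of Burq [Bu] hold for all states, but do not give the exact exponent.

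Here we show that the width is $e^{-2\ell M+o(M)}$, where $\ell$ is the least thickness of the wall (Theorem 2.1). The eigenvalue may be multiple, the least thickness may be attained on an arbitrary set, and the eigenfunction may vanish there. We also obtain an asymptotic formula (Theorem 2.2). Its coefficient is always positive for walls of constant thickness, which extends the spherical law to cavities of any shape.

As in [Bu, MN, DGM1], the lower bound comes from assuming that the outgoing flux is too small and propagating this information towards the trap. Interior estimates carry it to a distance $M^{-c}$ from the wall, which is enough to control the boundary values in a weak norm. Inside the wall we use the explicit fundamental solution, together with tangential estimates that are uniform in $M$. It follows that the eigenfunction of the bag vanishes to infinite order at a boundary point, and a Carleman estimate excludes this.

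## 2. Assumptions and results

Let $\alpha_1,\dots,\alpha_n,\beta$ be anticommuting Hermitian involutions of $\mathbb C^N$, and let $D_m:=-i\alpha\cdot\nabla+m\beta$ with $m\ge0$. Let $\Omega_0$ (the cavity) and $\Omega_1$ (the exterior) be connected open subsets of $\mathbb R^n$, with $C^\infty$ boundaries $\Gamma_0,\Gamma_1$ and disjoint closures. We assume that $\mathbb R^n\setminus\Omega_1$ is bounded, and we set
$$\Omega:=\Omega_0\cup\Omega_1,\qquad \Gamma:=\Gamma_0\cup\Gamma_1,\qquad W:=\mathbb R^n\setminus\overline\Omega,$$
$$H_M:=D_m+M\beta\mathbf 1_W,\qquad \mu:=m+M .$$
Let $\sigma$ be the surface measure on $\Gamma$ and $\nu$ the unit normal pointing into $W$. Put
$$a:=\alpha\cdot\nu,\qquad \mathcal B:=-i\beta a,\qquad P_\pm:=\tfrac12(1\pm\mathcal B).$$
The bag operator is $D_m$ on $\{\varphi\in H^1(\Omega_0): P_-\varphi=0\text{ on }\Gamma_0\}$. It is self-adjoint with discrete spectrum. We fix **any** of its eigenvalues $E$. One always has $|E|>m$ (see Section 3).

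For $z$ near $E$, let $k(z)=\sqrt{z^2-m^2}$, with $Ek(E)>0$. Let $R_0^\pm(z):L^2_{\rm comp}\to H^1_{\rm loc}$ be the holomorphic continuation of $(D_m-z)^{-1}$ from $\pm\operatorname{Im}z>0$. A function is *outgoing* (resp. *incoming*) if it equals $R_0^+(z)g$ (resp. $R_0^-(z)g$) near infinity, for some $g\in L^2_{\rm comp}$. The number $z$ is a *resonance* if $(H_M-z)u=0$ has a non-zero outgoing solution $u\in H^1_{\rm loc}(\mathbb R^n)$, called a resonant state. These numbers are the poles of the continued resolvent.

Finally, we set
$$d(x):=\operatorname{dist}(x,\Gamma_0),\qquad \ell:=\min_{\Gamma_1}d,\qquad Z:=\{x\in\Gamma_1: d(x)=\ell\}.$$

**Theorem 2.1.** *There exist $\delta,C>0$ with the following properties. For $M$ large, $H_M$ has resonances in the disc $|z-E|\le\delta$, and they tend to $E$ as $M\to\infty$. For every $\varepsilon\in(0,1)$ and all sufficiently large $M$, each of them satisfies*
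$$e^{-2\ell M-M^\varepsilon}\le-\operatorname{Im}z\le Ce^{-2\ell M}.$$
*In particular, $M^{-1}\ln|\operatorname{Im}z|\to-2\ell$. Suppose in addition that*
$$Z\text{ is finite, and } d(x)-\ell\ge c\operatorname{dist}(x,Z)^p\text{ on }\Gamma_1\text{ for some }c>0,\ p\ge2.\tag{2.1}$$
*Then the lower bound can be replaced by $M^{-C}e^{-2\ell M}$.*

To describe the prefactor, let $\Sigma:=\mathbb S^{n-1}\times\{1,\dots,N\}$, with its natural measure $ds$. For $s=(\omega,j)\in\Sigma$ and real $\lambda$ near $E$, define
$$p_{\lambda,s}(x):=e^{ik\omega\cdot x}\,\frac{\lambda+k\alpha\cdot\omega+m\beta}{2\lambda}\,e_j,\qquad c(\lambda):=\frac{\pi|\lambda||k|^{n-2}}{(2\pi)^n},$$
where $k=k(\lambda)$ and $(e_j)$ is the canonical basis. Let $w_s$ be the solution of $(D_m-E)w_s=0$ in $\Omega_1$ such that $P_-w_s=0$ on $\Gamma_1$ and $w_s-p_{E,s}$ is incoming.

By Lemma 4.1 below, every $x$ near $Z$ has a unique nearest point $y(x)\in\Gamma_0$, and
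$$J(x):=\det\big(1+d(x)S(y(x))\big)^{-1/2}$$
is well defined and positive. Here $S=d\nu$ is the shape operator of $\Gamma_0$. For a finite positive measure $\mathfrak m$ on $Z$ and an eigenfunction $\varphi$ of the bag at $E$, we set
$$Q_{\mathfrak m}(\varphi):=c(E)\int_\Sigma\Big|\int_ZJ(x)\,\langle\beta\varphi(y(x)),w_s(x)\rangle\,d\mathfrak m(x)\Big|^2ds.$$
We also put $\tau(M):=\int_{\Gamma_1}e^{-\mu d}\,d\sigma$.

**Theorem 2.2.** *Consider a sequence $M\to\infty$, resonances $z$ with $|z-E|\le\delta$, and resonant states $u$ normalized in $L^2(\Omega_0)$. Along a subsequence, $u$ converges in $L^2(\Omega_0)$ to an eigenfunction $\varphi$ of the bag, and the measures $\tau(M)^{-1}e^{-\mu d}\sigma|_{\Gamma_1}$ converge weakly to a probability measure $\mathfrak m$ on $Z$. Along any such subsequence,*
$$-\operatorname{Im}z=\big(Q_{\mathfrak m}(\varphi)+o(1)\big)\,\tau(M)^2 .$$
*Moreover, $Q_{\mathfrak m}(\varphi)=0$ if and only if $\varphi\circ y$ vanishes on the support of $\mathfrak m$.*

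**Corollary 2.3.** *Along these subsequences, the following holds.*

(i) *If $\sigma(Z)>0$, for instance if the wall has constant thickness, then*
$$-\operatorname{Im}z\sim Q_{\sigma|_Z}(\varphi)\,e^{-2\ell(M+m)},$$
*and $Q_{\sigma|_Z}$ is positive definite on the eigenspace. If $\sigma(Z)=0$, then $\operatorname{Im}z=o(e^{-2\ell M})$.*

(ii) *If $Z$ consists of non-degenerate minima of $d|_{\Gamma_1}$, then*
$$-\operatorname{Im}z=\big(Q_{\mathfrak n}(\varphi)+o(1)\big)\Big(\frac{2\pi}{M}\Big)^{n-1}e^{-2\ell(M+m)},\qquad \mathfrak n:=\sum_{x\in Z}\frac{\delta_x}{\sqrt{\det\operatorname{Hess}(d|_{\Gamma_1})(x)}} .$$
*The coefficient is positive unless $\varphi$ vanishes at every point of $y(Z)$.*

**Remark 2.4.** If $E$ is simple, these coefficients do not depend on the subsequence. If the boundaries are analytic and $Z$ is finite, then (2.1) holds by the Łojasiewicz inequality.

## 3. Background properties

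Scalar products are linear in the first variable. Constants do not depend on $M$, and $B_r$ denotes the ball $|x|<r$. The matrix $\mathcal B$ anticommutes with $a$ and $\beta$, and commutes with $\alpha\cdot\xi$ when $\xi$ is tangent to $\Gamma$. On an open set $O$ with outer normal $\nu_O$, Green's formula reads
$$\langle D_mv,w\rangle_O-\langle v,D_mw\rangle_O=-i\int_{\partial O}\langle\alpha\cdot\nu_O\,v,w\rangle\,d\sigma .$$
We also have the pointwise identity
$$2\operatorname{Re}\langle D_0v,\beta v\rangle=\operatorname{div}\langle-i\beta\alpha v,v\rangle.\tag{3.1}$$
For an eigenfunction of the bag, it gives $2E\langle\varphi,\beta\varphi\rangle-2m\|\varphi\|^2=\|\varphi\|^2_{L^2(\Gamma_0)}$. The trace is not zero, since otherwise $\varphi$ would extend to a compactly supported free solution. Hence $|E|>m$.

In a collar of $\Gamma$ we write points as $y+t\nu(y)$, with $y\in\Gamma$. Then
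$$H_M=-ia(y)\partial_t+\mathcal D+(m+M\mathbf 1_{t>0})\beta,\qquad \mathcal D=-i\sum_j(\alpha\cdot\nabla y_j)\,\partial_{y_j}.\tag{3.2}$$
Let $\theta\in C^\infty(\Gamma_1)$, $\zeta\in\mathbb C$ and $L\in\mathbb N$. Since $a$ is invertible, we can solve recursively for the Taylor coefficients in $t$ and obtain a smooth $\Theta$, supported in the collar of $\Gamma_1$, such that
$$\Theta|_{\Gamma_1}=\theta,\qquad (D_m-\zeta)\Theta=O(|t|^L).\tag{3.3}$$
The bounds are uniform when $\theta$ and $\zeta$ stay in bounded sets.

We fix $R$ large and $\chi\in C_0^\infty(B_{R-1};[0,1])$ equal to $1$ near $\mathbb R^n\setminus\Omega_1$. If $v$ is outgoing or incoming and $(D_m-z)v=f$ in $\Omega_1$, then
$$(1-\chi)v=R_0^\pm(z)\big((1-\chi)f+i(\alpha\cdot\nabla\chi)v\big).\tag{3.4}$$
Indeed, $R_0^\pm(z)(D_m-z)$ is the identity on compactly supported functions.

We shall compare $H_M$ with the operator obtained by filling the cavity,
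$$\widetilde H_M:=D_m+M\beta\mathbf 1_{\widetilde W},\qquad \widetilde W:=\mathbb R^n\setminus\overline{\Omega}_1 .$$
We call a differential operator *tangential* if its coefficients are smooth, independent of $M$ and compactly supported in $B_R$, and if it contains no $\partial_t$ near $\Gamma$. The energy identity in the next proof, and uniform estimates of low order, can be found in [ALMR].

**Proposition 3.1.** *Let $z$ be bounded and $M$ large, and let $v\in H^1(B_R)$ satisfy $(H_M-z)v=f$. Then*
$$\|v\|_{H^1(\Omega\cap B_{R-1})}+\sqrt M\,\|v\|_{L^2(W)}+\sqrt M\,\|P_-v\|_{L^2(\Gamma)}\le C\big(\|v\|_{L^2(B_R)}+\|f\|_{L^2(B_R)}\big).\tag{3.5}$$
*Suppose that $f$ is smooth up to $\Gamma$ from each side. Then, for every tangential operator $\mathcal L$ and every $j$, there are $q$ and $C$ such that*
$$\|\mathcal Lv\|_{L^2}+\|v\|_{C^j(\Gamma)}\le C\big(\|v\|_{L^2(B_R)}+\|f\|_{C^q(B_R\setminus\Gamma)}\big).\tag{3.6}$$
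*Both estimates hold for $\widetilde H_M$, with $\Omega_1,\widetilde W,\Gamma_1$ in place of $\Omega,W,\Gamma$. Estimate (3.6) also holds for $D_\mu$.*

*Proof.* Subscripts indicate the set on which an $L^2$ norm is taken. Suppose first that $v$ has compact support, and set $A:=D_0+M\beta\mathbf 1_W$. By (3.1),
$$\|Av\|^2=\|\nabla v\|^2+M^2\|v\|_W^2-M\|v\|_\Gamma^2+2M\|P_-v\|_\Gamma^2 .$$
In particular, $M\|v\|_W^2\le M^{-1}\|Av\|^2+\|v\|_\Gamma^2$.

Let $X=\eta(t)\nabla t$, where $\eta$ is a cut-off with $0\le\eta\le1$ and $\eta(0)=1$. An integration by parts gives
$$\|\nabla v+MXv\|_W^2\le\|\nabla v\|_W^2+M^2\|v\|_W^2-M\|v\|_\Gamma^2+CM\|v\|_W^2 .$$
We combine these three relations and absorb $\|v\|_\Gamma^2$ by the trace inequality in $\Omega$. This yields
$$\|\nabla v\|_\Omega^2+\|\nabla v+MXv\|_W^2+M\|v\|_W^2+M\|P_-v\|_\Gamma^2\le C\big(\|H_Mv\|^2+\|v\|^2\big).$$
After a cut-off, (3.5) follows.

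As $X$ is normal, the last inequality also controls the tangential derivatives in the collar. Away from $\Gamma$ the mass is locally constant, and we can apply $\|\nabla v\|\le\|D_{m'}v\|$, valid for every real $m'$, to a cut-off of $v$. Thus, for compactly supported $v$ and tangential $\mathcal L'$ of order one,
$$\|\mathcal L'v\|+\|v\|_\Gamma\le C\big(\|H_Mv\|+\|v\|\big).\tag{3.7}$$

Now choose finitely many vector fields $Y$ spanning $T\Gamma$, and set
$$T:=Y+\tfrac12a\,(Ya).\tag{3.8}$$
Since $a^2=1$, the matrices $a$ and $Ya$ anticommute. Hence $T$ commutes with $a$, $\beta$, $\partial_t$ and $\mathbf 1_W$.

Let $G$ be either a cut-off in $t$ times a product of at most $j$ operators $T$, or a scalar differential operator of order at most $j$ supported away from $\Gamma$. By (3.2), $[H_M,G]$ is tangential of order at most $j$. In particular, it does not depend on $M$.

Assume that the bound on $\|\mathcal Lv\|$ in (3.6) is known up to order $j$. Then
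$$H_MGv=G(zv+f)+[H_M,G]v$$
is bounded in $L^2$. Therefore $Gv\in H^1$, and (3.7) applies to it. Every tangential operator of order $j+1$ is a finite sum of products $\mathcal L'G$, so the induction closes. It also bounds the trace of $v$ in every Sobolev space, and (3.6) follows.

The proof for $\widetilde H_M$ is the same. For $D_\mu$, estimate (3.7) is immediate and the induction is unchanged. ∎

**Lemma 3.2.** *If $\delta$ is small, $|z-E|\le\delta$ and $M$ is large, then for every $f\in L^2$ supported in $B_R$ the equation $(\widetilde H_M-z)v=f$ has a unique outgoing solution, and $\|v\|_{L^2(B_R)}\le C\|f\|$. The same holds for incoming solutions.*

*Proof.* If the estimate were false, there would be a sequence with $M\to\infty$, $z\to E$, $f\to0$ and $\|v\|_{L^2(B_R)}=1$. By (3.4) and (3.5), a subsequence converges in $L^2_{\rm loc}$ to a non-zero outgoing (or incoming) solution of $(D_m-E)v=0$ in $\Omega_1$, with $P_-v=0$ on $\Gamma_1$.

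The flux $\int_{\Gamma_1}\langle av,v\rangle\,d\sigma$ of this solution vanishes, because $aP_+=P_-a$. By Green's formula, the flux is a non-zero multiple of the squared norm of the far field (see, e.g., [Ex], Lemma 3.5). Rellich's lemma and the connectedness of $\Omega_1$ give $v=0$, a contradiction.

Existence follows from the Fredholm alternative, applied to $g+M\beta\mathbf 1_{\widetilde W}R_0^\pm(z)g=f$. ∎

Let $f\in C_0^\infty(\overline\Omega_1)$, enlarging $R$ if necessary. The same compactness argument shows that the incoming solution converges in $\Omega_1$ as $M\to\infty$ and $z\to E$. Its limit $\mathcal Rf$ is the unique incoming solution of
$$(D_m-E)v=f\ \text{ in }\Omega_1,\qquad P_-v=0\ \text{ on }\Gamma_1.$$
By (3.6), $\|\mathcal Rf\|_{C^j(\Gamma_1)}\le C\|f\|_{C^q}$ when $f$ has its support in a fixed ball. In particular,
$$w_s=(1-\chi)p_{E,s}-\mathcal R\big(i(\alpha\cdot\nabla\chi)p_{E,s}\big).\tag{3.9}$$

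Likewise, for real $\lambda$ near $E$, there is a solution $w_s^M$ of $(\widetilde H_M-\lambda)w_s^M=0$ such that $w_s^M-p_{\lambda,s}$ is incoming. It is bounded in $L^2(B_R)$. By (3.6) and compactness,
$$w_s^M\to w_s\ \text{ in }C^\infty(\Gamma_1),\ \text{ uniformly in }s,\ \text{ as }M\to\infty,\ \lambda\to E.\tag{3.10}$$

**Lemma 3.3.** *The traces of the $w_s$ span a dense subspace of $P_+C^\infty(\Gamma_1;\mathbb C^N)$.*

*Proof.* We use the usual duality argument for Runge approximation. Let $F$ be a continuous linear form vanishing on these traces, and put $V(f):=F(\mathcal Rf|_{\Gamma_1})$. For $h\in C_0^\infty(\Omega_1)$ we have $V((D_m-E)h)=0$. So $V$ solves an elliptic system with constant coefficients in $\Omega_1$, and is analytic there.

If $f$ is supported in $|x|>R$, then $h:=R_0^-(E)f$ is a free solution in $B_R$, and
$$\mathcal Rf=(1-\chi)h-\mathcal R\big(i(\alpha\cdot\nabla\chi)h\big).$$
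The components of $h$ solve the Helmholtz equation, so they are limits in $C^\infty(\overline B_{R-1})$ of combinations of plane waves. Applying $(D_m+E)/2E$, we see that $h$ is such a limit of combinations of the $p_{E,s}$. By (3.9), $V(f)=0$.

Hence $V$ vanishes on $C_0^\infty(\Omega_1)$. By continuity, it vanishes on every $f$ that vanishes to sufficiently high order on $\Gamma_1$. Given $\theta=P_+\theta$, take $\Theta$ as in (3.3), with $\zeta=E$ and $L$ large. Then $F(\theta)=V((D_m-E)\Theta)=0$. ∎

## 4. Estimate inside the wall

For bounded $\zeta$, the convolution kernel of $(D_\mu-\zeta)^{-1}$ is
$$\Phi_\zeta=(D_\mu+\zeta)\Big[(2\pi)^{-n/2}\Big(\frac\kappa{|x|}\Big)^{\frac n2-1}K_{\frac n2-1}(\kappa|x|)\Big],\qquad \kappa=\sqrt{\mu^2-\zeta^2}.$$
We have $\kappa=\mu+O(1/M)$. The expansion of the Bessel function at infinity therefore gives
$$\Phi_\zeta(x)=\Big(\frac{\mu}{2\pi|x|}\Big)^{\frac{n-1}2}e^{-\mu|x|}\Big[\frac12\Big(\beta+i\frac{\alpha\cdot x}{|x|}\Big)+O(M^{-1})\Big].\tag{4.1}$$
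The remainder is estimated with all its derivatives, locally uniformly in $x\ne0$. For a function $u$ on $\Gamma_0$, we set
$$u^\zeta(x):=-i\int_{\Gamma_0}\Phi_\zeta(x-y)\,a(y)u(y)\,d\sigma(y),$$
so that $(D_\mu-\zeta)u^\zeta=-iau\,\delta_{\Gamma_0}$.

**Lemma 4.1.** *On a neighborhood $\mathcal U$ of $Z$ in $\Gamma_1$, the nearest point $y(x)\in\Gamma_0$ is unique and non-degenerate, and $x\mapsto y(x)$ is a local diffeomorphism. Suppose that $\lambda$ is bounded and that $u\to\varphi=P_+\varphi$ in $C^\infty(\Gamma_0)$ as $M\to\infty$. Then*
$$u^\lambda=e^{-\mu d}\,b_M\ \text{ on }\mathcal U,\qquad b_M\to J\,\varphi\circ y\ \text{ in }C^\infty(\overline{\mathcal U}),$$
*and $u^\lambda=O(e^{-(\ell+c)M})$ on $\Gamma_1\setminus\mathcal U$ for some $c>0$.*

*Proof.* If $x\in\Gamma_1$, $y\in\Gamma_0$ and $|x-y|=\ell$, then $y=x+\ell\nu(x)$ and $\nu(y)=-\nu(x)$. In particular, $y$ is determined by $x$.

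Write $\Gamma_0$ and $\Gamma_1$ near these points as graphs over their common tangent space, with variables $\xi$ and $\xi'$. The Hessian of the distance is the non-negative form
$$\ell^{-1}|\xi-\xi'|^2+\langle S\xi,\xi\rangle+\langle S'\xi',\xi'\rangle,$$
where $S'$ is the shape operator of $\Gamma_1$. If this form vanishes at $(\xi,0)$, then that vector belongs to its kernel, and the mixed term forces $\xi=0$. Thus $1+\ell S>0$. The implicit function theorem gives the first assertion, the differential of $y$ being $(1+\ell S)^{-1}$.

We now insert (4.1) in the definition of $u^\lambda$ and apply Laplace's method, with $x$ as a parameter. The Gaussian integral produces $J(x)$. At $y=y(x)$ we have $(x-y)/|x-y|=\nu(y)$, so the matrix factor is $\frac12(\beta+ia)(-ia)=P_+$. The last assertion follows directly from (4.1). ∎

We decrease $\delta$ so that $E$ is the only eigenvalue of the bag in $|z-E|\le\delta$.

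**Proposition 4.2.** *For $M$ large, there is a resonance in $|z-E|\le\delta$. For any sequence as in Theorem 2.2, $z$ tends to $E$, $u$ tends to $0$ in $L^2(W)$, and*
$$\|u\|_{L^2(\Omega_1\cap B_R)}\le M^Ce^{-\ell M}.\tag{4.2}$$
*Along a subsequence, $u$ converges in $L^2(\Omega_0)$ and in $C^\infty(\Gamma_0)$ to a normalized eigenfunction of the bag at $E$.*

*Proof.* More generally, let $u$ be an outgoing solution of $(H_M-z)u=f$, with $f\in L^2(\Omega_0)$. Set $v:=\mathbf 1_{\mathbb R^n\setminus\Omega_0}u-\chi u^z$. The jumps across $\Gamma_0$ cancel, and
$$(\widetilde H_M-z)v=M\beta\mathbf 1_{\Omega_1}\chi u^z+i(\alpha\cdot\nabla\chi)u^z .$$
Hence $v$ belongs to $H^1_{\rm loc}$, and it is outgoing. Lemma 3.2 and (4.1) give
$$\|u\|_{L^2(\Omega_1\cap B_R)}\le M^Ce^{-\ell M}\|u\|_{L^2(\Gamma_0)} .$$
Together with (3.5), this yields
$$\|u\|_{L^2(B_R)}+\|u\|_{H^1(\Omega_0)}+\sqrt M\,\|P_-u\|_{L^2(\Gamma_0)}\le C\big(\|u\|_{L^2(\Omega_0)}+\|f\|\big).\tag{4.3}$$
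Taking $f=0$, and using compactness and Proposition 3.1, we obtain all the assertions except the existence of resonances.

Suppose that the closed disc contains no resonance along a sequence $M\to\infty$. Take for $f$ a normalized eigenfunction $\varphi$ of the bag at $E$. By Fredholm theory, the outgoing solution $u=u(z)$ exists and is holomorphic near the disc. On the circle $|z-E|=\delta$ it is uniformly bounded in $L^2(\Omega_0)$, since otherwise (4.3) would produce an eigenvalue of the bag on that circle. Green's formula then gives, uniformly on the circle,
$$1=(E-z)\langle u(z),\varphi\rangle_{\Omega_0}-i\int_{\Gamma_0}\langle aP_-u(z),\varphi\rangle\,d\sigma=(E-z)\langle u(z),\varphi\rangle_{\Omega_0}+o(1).$$
So $(E-z)^{-1}$ is a uniform limit, on the circle, of functions holomorphic in the disc. This contradicts Cauchy's theorem. ∎

From now on we work along a subsequence as in Proposition 4.2, and call the limit $\varphi$. We set
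$$\lambda:=\operatorname{Re}z,\qquad g:=i(\alpha\cdot\nabla\chi)u .$$
For $w\in H^1(\widetilde W)$ with $(D_\mu-\lambda)w=0$, we define
$$\mathcal A(w):=-i\int_{\Gamma_0}\langle au,w\rangle\,d\sigma=i\int_{\Gamma_1}\langle au^\lambda,w\rangle\,d\sigma.\tag{4.4}$$
The second equality is Green's formula for $u^\lambda$ and $w$ in $\widetilde W$.

**Proposition 4.3.** *One has*
$$-\operatorname{Im}z=(c(E)+o(1))\int_\Sigma|\langle g,p_{\lambda,s}\rangle|^2ds=(c(E)+o(1))\int_\Sigma|\mathcal A(w_s^M)|^2ds .$$

*Proof.* By (3.4), $(1-\chi)u=R_0^+(z)g$. Moreover, $\operatorname{div}\langle\alpha u,u\rangle=-2\operatorname{Im}z\,|u|^2$. Integrating by parts, we get
$$\operatorname{Im}\langle R_0^+(z)g,g\rangle=-\operatorname{Im}z\int\big(1-(1-\chi)^2\big)|u|^2dx=-(1+o(1))\operatorname{Im}z .$$
Replacing $z$ by $\lambda$ on the left costs $O(|\operatorname{Im}z|\,\|g\|^2)$, and $\|g\|\to0$ by (4.2). By Fourier transformation,
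$$\operatorname{Im}\langle R_0^+(\lambda)g,g\rangle=c(\lambda)\int_\Sigma|\langle g,p_{\lambda,s}\rangle|^2ds .$$
This proves the first equality.

Next, $w_s^M-p_{\lambda,s}=-R_0^-(\lambda)M\beta\mathbf 1_{\widetilde W}w_s^M$, while $R_0^+(z)g$ vanishes on $\widetilde W$. Therefore
$$\langle g,w_s^M-p_{\lambda,s}\rangle=M\big\langle(R_0^+(z)-R_0^+(\lambda))g,\ \beta\mathbf 1_{\widetilde W}w_s^M\big\rangle=O(|\operatorname{Im}z|).$$
Outside $\overline\Omega_0$ we have $g=-(\widetilde H_M-z)(\chi u)$. Green's formula on that set gives $\langle g,w_s^M\rangle=\mathcal A(w_s^M)+O(|\operatorname{Im}z|)$.

So the two amplitudes differ by $O(|\operatorname{Im}z|)$ in $L^2(\Sigma)$. The norm of the first is comparable to $|\operatorname{Im}z|^{1/2}$, and the second equality follows. ∎

## 5. Estimate in the exterior

We write $O(M^{-\infty})$ for a quantity that is $O(M^{-j})$ for every $j$.

**Proposition 5.1.** *Assume that, for some $\varepsilon\in(0,1)$ and along the sequence,*
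$$|\operatorname{Im}z|\le e^{-2\ell M-M^\varepsilon}.\tag{5.1}$$
*Then, for every family $\theta_M$ bounded in $C^\infty(\Gamma_1)$,*
$$\int_{\Gamma_1}\langle au,\theta_M\rangle\,d\sigma=O(M^{-\infty})\,e^{-\ell M}.$$

*Proof.* Put $U:=e^{\ell M}u$ and $V:=e^{\ell M}R_0^+(\lambda)g$. By (4.2) and (3.4), $U$ is $O(M^C)$ in $L^2(\Omega_1\cap B_{4R})$. On $R\le|x|\le4R$, we have $V=O(M^C)$ and $U-V=O(M^C|\operatorname{Im}z|)$.

We first pass from the far field to an annulus, by the classical argument of [Is]. The components of $V$ are radiating solutions of the Helmholtz equation in $|x|>R-1$. Up to a bounded factor, their far fields are $e^{\ell M}\langle g,p_{\lambda,s}\rangle$. By Proposition 4.3 and (5.1), these have norm $O(e^{-M^\varepsilon/2})$ in $L^2(\Sigma)$.

Expand $V$ in spherical harmonics. Up to a factor whose modulus does not depend on $j$, its part of degree $j$ is that of the far field multiplied by $r^{1-n/2}H_{j+n/2-1}(|k|r)$, where $H$ is a Hankel function. As $\gamma\to\infty$, locally uniformly in $r>0$,
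$$|H_\gamma(r)|\sim\sqrt{\frac2{\pi\gamma}}\,\Big(\frac{2\gamma}{er}\Big)^\gamma .$$
We estimate the degrees $j\le j_0$ by the far field, and the others by the values on $|x|=R$. This gives
$$\|V\|_{L^2(2R<|x|<3R)}\le(Cj_0)^{j_0+C}e^{-M^\varepsilon/2}+CM^C2^{-j_0}.$$
Choosing $j_0=\lfloor M^{\varepsilon/2}\rfloor$, we obtain $\|U\|_{L^2(2R<|x|<3R)}\le\exp(-cM^{\varepsilon/2})$.

Next we approach the wall. The function $e^{k(z)x_{n+1}}U(x)$ is harmonic in $\Omega_1\times\mathbb R$. Its $L^2$ norm on a ball of radius $2r$ is thus at most the geometric mean of its norms on the concentric balls of radii $r$ and $4r$.

Let $x\in\Omega_1\cap B_R$ be at distance at least $\rho$ from $\Gamma_1$, with $\rho$ small. Then $x$ can be reached from the annulus by $O(\ln(1/\rho))$ applications of this inequality: we use a bounded number of balls of fixed size, followed by geometrically decreasing balls along a normal to $\Gamma_1$. Each application halves the exponent. Hence, for some fixed $q>0$,
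$$|U(x)|\le C(M/\rho)^C\exp\big(-c\rho^qM^{\varepsilon/2}\big).$$
With $\rho:=M^{-\varepsilon/(4q)}$, the right-hand side is $O(M^{-\infty})$.

Finally, extend $\theta_M$ as in (3.3), with $\zeta=\bar z$. By Green's formula in $\Omega_1$,
$$\Big|\int_{\Gamma_1}\langle aU,\theta_M\rangle\,d\sigma\Big|=\big|\langle U,(D_m-\bar z)\Theta\rangle_{\Omega_1}\big|\le C_LM^C\rho^L+O(M^{-\infty}).$$
The exponent $C$ does not depend on $L$, and $L$ is arbitrary. ∎

## 6. Estimate at the boundary of the cavity

The eigenfunction $\varphi$ is smooth on $\overline\Omega_0$, since it solves the Helmholtz equation and has a smooth trace.

**Proposition 6.1.** *The trace of $\varphi$ does not vanish to infinite order at any point of $\Gamma_0$. The same holds for every non-zero eigenfunction of the bag.*

We use the following form of the Carleman inequality for Lipschitz coefficients, which goes back to [AKS].

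**Lemma 6.2** ([NRT]). *Let $\mathcal P=\operatorname{div}(A\nabla)$, where $A$ is real, symmetric, Lipschitz and positive definite near $0$. There exist $r_0,C>0$ and a weight $\varrho$ with $C^{-1}|x|\le\varrho\le C|x|$ such that*
$$\int\big(\gamma\varrho^{1-2\gamma}|\nabla f|^2+\gamma^3\varrho^{-1-2\gamma}|f|^2\big)\,dx\le C\int\varrho^{2-2\gamma}|\mathcal Pf|^2dx$$
*for all large $\gamma$ and all $f\in H^2$ compactly supported in $0<|x|<r_0$.*

*Proof of Proposition 6.1.* The bag condition is elliptic, so every eigenfunction $\varphi$ is smooth up to $\Gamma_0$. By (3.2), for $t\le0$,
$$\partial_t\varphi=-ia(\mathcal D+m\beta-E)\varphi .\tag{6.1}$$
If the trace vanishes to infinite order at $y_0$, this equation shows that all the derivatives of $\varphi$ vanish at $y_0$.

For tangent $\xi$ we have $P_+a(\alpha\cdot\xi)=a(\alpha\cdot\xi)P_-$. Differentiating the boundary condition gives $P_-\partial_{y_j}\varphi=-(\partial_{y_j}P_-)\varphi$ on $\Gamma_0$. So (6.1) implies
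$$P_+\partial_t\varphi=\Lambda(y)\varphi\quad\text{on }\Gamma_0,$$
with a smooth matrix $\Lambda=P_+\Lambda$.

Set $v:=e^{-t\Lambda(y)}\varphi$. Then $P_-v=0$ and $P_+\partial_tv=0$ at $t=0$. Consequently the formula
$$v(y,t):=\mathcal B(y)v(y,-t),\qquad t>0,$$
defines a $C^{1,1}$ extension of $v$.

Let $dt^2+g_{ij}(y,t)\,dy_idy_j$ be the Euclidean metric, and put $\mathcal P:=\partial_t^2+\sum\partial_{y_i}g^{ij}(y,-|t|)\partial_{y_j}$. Its coefficients are Lipschitz. Since $\Delta\varphi=-k(E)^2\varphi$, we have on both sides of $t=0$
$$|\mathcal Pv|\le C(|v|+|\nabla v|).$$

Take $y_0$ as the origin, and apply Lemma 6.2 to the components of $\eta v$, where $\eta$ is a cut-off equal to $1$ near $0$. This is legitimate because $v$ and $\nabla v$ vanish to infinite order there. After summing over the components, the lower order terms are absorbed for large $\gamma$. What remains on the right is supported where $\nabla\eta\neq0$. Letting $\gamma\to\infty$, we find that $v=0$ near $y_0$. Since $\Omega_0$ is connected, $\varphi=0$ by analyticity. ∎

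## 7. Completion of the proofs

**Proof of Theorem 2.2.** The subsequences exist by Proposition 4.2 and weak compactness. Since $d$ is Lipschitz, $\tau(M)\ge cM^{1-n}e^{-\ell M}$, and so $\mathfrak m$ is carried by $Z$. By (4.4), Lemma 4.1 and (3.10), uniformly in $s$,
$$\tau(M)^{-1}\mathcal A(w_s^M)\longrightarrow\int_ZJ(x)\,\langle ia(x)\varphi(y(x)),w_s(x)\rangle\,d\mathfrak m(x).$$
For $x\in Z$ and $y=y(x)$, we have
$$ia(x)\varphi(y)=-ia(y)\varphi(y)=\beta\mathcal B(y)\varphi(y)=\beta\varphi(y).$$
Proposition 4.3 now gives the asymptotic formula.

The vector $\beta\varphi(y)$ lies in the range of $P_-(y)=P_+(x)$. If $Q_{\mathfrak m}(\varphi)=0$, Lemma 3.3 therefore shows that the measure $J\beta(\varphi\circ y)\,\mathfrak m$ is zero. The converse is obvious. ∎

**Proof of Corollary 2.3.** By dominated convergence, $e^{-\mu(d-\ell)}\sigma|_{\Gamma_1}\to\sigma|_Z$. A smooth function that vanishes on a set of positive measure vanishes to infinite order at each density point of that set. Since $y$ is a local diffeomorphism, Proposition 6.1 excludes this for $\varphi\circ y$. This proves (i). Part (ii) follows from Laplace's method on $\Gamma_1$. ∎

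**Proof of Theorem 2.1.** Existence and convergence were proved in Proposition 4.2. Every sequence of resonances has a subsequence to which Theorem 2.2 applies, and $\tau(M)\le Ce^{-\ell M}$. This gives the upper bound. Similarly, Proposition 4.3 gives $\operatorname{Im}z\le0$ for large $M$.

For the lower bounds, we first construct a solution $\psi$ for which $\mathcal A(\psi)$ cannot be too small.

*Step 1: a test solution.* Fix $\eta\in C_0^\infty(\mathcal U;[0,1])$ equal to $1$ near $Z$. With $b_M$ as in Lemma 4.1, set
$$\psi:=\Phi_\lambda*(\eta b_M\,\delta_{\Gamma_1}).$$
Let $h$ be a smooth extension of $ia\eta b_M$, bounded in $C^\infty$. Then $\psi=\mathbf 1_{\widetilde W}h+\psi'$, where
$$(D_\mu-\lambda)\psi'=-\mathbf 1_{\widetilde W}(D_\mu-\lambda)h,\qquad \|\psi'\|_{L^2}=O(1).$$
By (3.6) for $D_\mu$, the trace of $\psi$ taken from $\widetilde W$ is $O(M)$ in every $C^j(\Gamma_1)$. Also, $\|\mathcal L\psi\|_{L^2}=O(M)$ for every tangential $\mathcal L$.

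Since $\Phi_\lambda(x)^*=\Phi_\lambda(-x)$, we have
$$\mathcal A(\psi)=\int_{\Gamma_1}\langle u^\lambda,\eta b_M\rangle\,d\sigma=\int_{\Gamma_1}\eta\,e^{-\mu d}\,|b_M|^2d\sigma .$$
We claim that
$$\mathcal A(\psi)=O(M^{-\infty})\,e^{-\ell M}\tag{7.1}$$
is impossible along any sequence.

Indeed, take $x_0\in Z$ and local coordinates on $\Gamma_1$ centered at $x_0$. On the ball of radius $1/M$ we have $\mu(d-\ell)=O(1)$. So (7.1) implies that $\xi\mapsto b_M(\xi/M)$ is $O(M^{-\infty})$ in $L^2(|\xi|<1)$. As $b_M$ is bounded in $C^\infty$, the Taylor polynomial of degree $j$ of this rescaled function is $O(M^{-j-1})$. Hence the derivatives of $b_M$ at $x_0$ of order at most $j$ are $O(1/M)$. In the limit, $J\,\varphi\circ y$ vanishes to infinite order at $x_0$. This contradicts Proposition 6.1.

*Step 2: the general lower bound.* If it fails, then (5.1) holds along a sequence. Green's formula in $W$ gives
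$$\mathcal A(\psi)=i\int_{\Gamma_1}\langle au,\psi\rangle\,d\sigma-(z-\lambda)\langle u,\psi\rangle_W .$$
The last term is $O(e^{-2\ell M})$. Proposition 5.1, with $\theta_M=\psi/M$, then yields (7.1), which is impossible.

*Step 3: the lower bound under (2.1).* If it fails for every $C$, there is a sequence along which $\operatorname{Im}z=O(M^{-\infty})e^{-2\ell M}$. Fix an integer $L$.

Consider the linear map sending $f\in L^2(\Sigma)$ to the jet of order $2L$, on the finite set $Z$, of the trace of $\int f(s)w_s\,ds$. By Lemma 3.3, its range is the whole space of jets of sections of $P_+$. By (3.10), the corresponding map for $P_+w_s^M$ has a uniformly bounded right inverse for large $M$. We can thus choose
$$w=\int_\Sigma f(s)\,w_s^M\,ds,\qquad \|f\|_{L^2(\Sigma)}=O(M),$$
such that, with $v:=\psi-w$, the derivatives of $P_+v|_{\Gamma_1}$ of order at most $2L$ vanish on $Z$. By Proposition 4.3,
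$$\mathcal A(w)=O(M^{-\infty})e^{-\ell M}.\tag{7.2}$$

It remains to estimate $\mathcal A(v)$. In a collar $0\le t\le t_1$ of $\Gamma_1$, the equation $(D_\mu-\lambda)v=0$ reads
$$\partial_tv=-\mu\mathcal Bv-ia(\mathcal D-\lambda)v .\tag{7.3}$$
By Step 1 and (3.6), every tangential derivative of $v$ is $O(M)$ in $L^2$. By (7.3) and Sobolev's inequality, each of them is $O(M^2)$ in the supremum norm. Moreover, $v=\Phi_\lambda*(-iav\,\delta_{\Gamma_1})$ in $\widetilde W$, so these derivatives are $O(e^{-cM})$ at $t=t_1$.

Let $N_j$ be the supremum of $|T^Iv|$ on the normal segments $Z\times[0,t_1]$, over all products $T^I$ of at most $j$ operators (3.8). These products commute with $\mathcal B$. We apply $T^I$ to (7.3), integrate the $P_+$ component forwards from $t=0$, and integrate the $P_-$ component backwards from $t=t_1$. For $j\le2L$, the initial value of the $P_+$ component is zero, and therefore
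$$N_j\le CM^{-1}N_{j+1}+O(e^{-cM}).$$
Iterating, we get $N_L=O(M^{2-L})$. Taylor's formula then gives
$$|v(x)|\le CM^2\big(M^{-L}+\operatorname{dist}(x,Z)^L\big),\qquad x\in\Gamma_1 .$$

By (2.1), $e^{-\mu(d-\ell)}\operatorname{dist}(x,Z)^L\le CM^{-L/p}$. So (4.4) and Lemma 4.1 yield
$$\mathcal A(v)=O(M^{2-L/p})\,e^{-\ell M}.$$
We add (7.2). Since $\psi$ does not depend on $L$, and $L$ is arbitrary, we obtain (7.1) again. This contradiction completes the proof. ∎
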